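\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{convention}[definition]{Convention}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newcommand{\T}{\mathcal T}
\newcommand{\Torb}{\mathcal T_{\mathrm{orb}}}
\newcommand{\ET}{\mathcal E(\mathcal T)}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\ra}{{\triangleright}}
\newcommand{\la}{{\triangleleft}}
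\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\dr}{\dim_{\mathrm r}}
\newcommand{\dl}{\dim_{\mathrm l}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\begin{center}
{\LARGE\bfseries Adjoints in the orbifold completion of 3-categories}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Carqueville and M\"uller that the orbifold completion $\Torb$ of a Gray category with duals has adjoints for all 1- and 2-morphisms.
The adjoint of a bimodule is obtained by applying the tensor-Hom adjunction to one action at a time, exchanging left and right adjoints in between.
It lies in $\Torb$ by a criterion which reduces the defining conditions to the normalisation of quantum dimensions.
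No higher idempotent has to be split.
We also make precise two points in the definition of $\Torb$ on which the statement depends.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

The defects of a 3-dimensional topological quantum field theory form a 3-category in which orientation reversal provides adjoints, namely a \textsl{Gray category with duals} \cite{BMS,CMS}.
The orbifold construction of \cite{CRS} builds a new theory from a suitable algebra in this 3-category, called an \textsl{orbifold datum}, and surface defects between such theories come from bimodules.
Following the 2-dimensional model of \cite{CR}, Carqueville and M\"uller \cite{CM} assembled the orbifold data in any Gray category with duals~$\T$ into its \textsl{orbifold completion} $\Torb$, a subcategory of the Morita 3-category $\ET$.
In the present paper we give a short proof of their main theorem:

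\begin{theorem}\label{thm:main}
Let $\T$ be a Gray category with duals whose Hom 2-categories have finite sifted 2-colimits that are preserved by composition.
Then $\Torb$ is a 3-category in which all 1- and 2-morphisms have left and right adjoints.
\end{theorem}

The 2-limits assumed in \cite{CM} are not needed.
However, two points in the definition of $\Torb$ have to be made precise, and we say at once how we read them (cf.\ Convention~\ref{conv}) and what we do not claim.
\begin{itemize}
\item[(a)]
The conditions on 1-morphisms are given as pictures, which we read up to isotopy.
If the graphical calculus of~$\T$ is not isotopy invariant, this means that two bubble conditions are imposed as seen from behind as well as from the front.
If for such a~$\T$ one imposes only the front view, we still obtain all adjoints in $\ET$, but we do not prove that the adjoint bimodule satisfies the conditions again.
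\item[(b)]
The conditions are not invariant under equivalence of bimodules, whereas composition is only defined up to equivalence.
Hence closure under composition does not follow from the universal property, contrary to what is said after \cite[Def.\,4.4]{CM}; in Example~\ref{ex} it fails for every choice of the composite.
We therefore include all composites in $\Torb$.
This adds nothing whenever the cells listed in \cite{CM} do form a sub-3-category.
In Section~\ref{sec:comp} we prove closure under a normalisation that can be achieved e.\,g.\ for Calabi--Yau categories; we do not claim it in general.
\end{itemize}

The proof in \cite[Sect.\,4]{CM} first computes relative products by splitting condensation monads \cite{GJF} and identifies them with corelative products.
It then writes down the actions, associators and adjunction 2-morphisms of the adjoint bimodule, and verifies their coherence axioms one by one.
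For monoidal 2-categories, Xu \cite{Xu} recently gave a similarly explicit construction of dual bimodules over special Frobenius algebras.
D\'ecoppet \cite{De2} treats separable algebras in fusion 2-categories by way of module 2-categories, and bimodule categories are covered by \cite{DSPS,Sc2}.

\medskip

Our proof has two ingredients.
The first produces adjoints in $\ET$.
Once 2-morphisms are known to have adjoints (Lemma~\ref{lem:2adj}), the adjoint of a bimodule ${}_BM_A$ is obtained from the adjoint $M^\#$ in~$\T$ in four steps:
\begin{equation}\label{eq:plan}
M\dashv M^\#
\;\Longrightarrow\;
M_A\dashv {}_AM^\#
\;\Longrightarrow\;
{}_AM^\#\dashv M_A
\;\Longrightarrow\;
{}_AM^\#_B\dashv {}_BM_A
\;\Longrightarrow\;
{}_BM_A\dashv {}_AM^\#_B \, .
\end{equation}
The first and third steps are the tensor-Hom adjunction, and the other two replace unit and counit by their adjoints.
Since the second action is constructed among modules for the first, the two are compatible by construction.
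Separability plays no role here.
The second ingredient (Proposition~\ref{prop:criterion}) is that the conditions which \cite{CM} impose on 1- and 2-morphisms all hold as soon as the actions have right quantum dimension~1.

Several of the tools are known, and we include their short proofs.
Lemma~\ref{lem:flip} is \cite[Rem.\,3.4.22]{Lu1}, see also \cite{DSPS}.
For monoidal 2-categories, Lemma~\ref{lem:2adj} is essentially \cite[Thm.\,2.2.8]{De1}.
Lemma~\ref{lem:lift} categorifies a classical fact about rings, with $\infty$-categorical versions in \cite[Sect.\,4.6.2]{Lu2} and \cite{BV,SSS}.
The trace argument in Lemma~\ref{lem:key} is adapted from the description of the counit of a symmetric special Frobenius algebra in \cite[Sect.\,3]{FRS}.
Proposition~\ref{prop:criterion} has precursors in \cite[Prop.\,4.6]{CM} and in the eigenvector description of module traces in \cite[Sect.\,5]{Sc1}.
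To our knowledge, the combination~\eqref{eq:plan} and the criterion in this generality are new.

\section{Background}

In this section we fix notation, which follows \cite{CM}, and recall standard facts on mates and Morita categories.

\subsection{Gray categories with duals}

Let $\T$ be a Gray category with duals.
We write composition along objects as juxtaposition, composition along 1-morphisms as ``$\circ$'', and composition along 2-morphisms as ``$\cdot$''.
Every 2-morphism $p\colon V\lra W$ has a left and right adjoint $p^\vee$, with adjunction maps
\[
\ev_p\colon p^\vee\circ p\to 1_V ,\quad
\coev_p\colon 1_W\to p\circ p^\vee
\qquad\text{and}\qquad
\tev_p\colon p\circ p^\vee\to 1_W ,\quad
\tcoev_p\colon 1_V\to p^\vee\circ p .
\]
These form strict pivotal structures on the Hom 2-categories, preserved by whiskering with 1-morphisms.
In particular the adjunction maps of a composite are nested, and $\tev_{p^\vee}=\ev_p$, $\coev_{p^\vee}=\tcoev_p$.
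The quantum dimensions $\dr(p)=\tev_p\cdot\coev_p$ and $\dl(p)=\ev_p\cdot\tcoev_p$ depend only on the isomorphism class of~$p$.
We call~$p$ \textsl{normalised} if $\dr(p)=1$.
By nesting,
\begin{equation}\label{eq:dim}
\dr(q\circ p)=\dr(q)\qquad\text{if $p$ is normalised.}
\end{equation}

A \textsl{square} is a 3-isomorphism $\varphi\colon q\circ G\lra F\circ p$.
Bending~$F$ and~$G$ gives its two \textsl{mates}
\begin{align*}
\varphi^{\mathrm r}&=(F^\vee\circ q\circ\tev_G)\cdot(F^\vee\circ\varphi^{-1}\circ G^\vee)\cdot(\tcoev_F\circ p\circ G^\vee)\colon\; p\circ G^\vee\lra F^\vee\circ q\,,\\
\varphi^{\mathrm l}&=(\ev_F\circ p\circ G^\vee)\cdot(F^\vee\circ\varphi\circ G^\vee)\cdot(F^\vee\circ q\circ\coev_G)\colon\; F^\vee\circ q\lra p\circ G^\vee .
\end{align*}
We call~$\varphi$ \textsl{rotatable} if these are inverse to each other.
By pivotality, the mates obtained by bending~$p$ and~$q$ instead are the duals $(\varphi^{\mathrm l})^\vee$ and $(\varphi^{\mathrm r})^\vee$.
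So it does not matter which pair of sides is bent.

\medskip

For 1-morphisms in a 3-category, $L\dashv R$ means that there are a unit $1\lra RL$ and a counit $e\colon LR\lra 1$ which satisfy the Zorro moves up to isomorphism.
Equivalently, \textsl{transposition}
\begin{equation}\label{eq:transpose}
\Hom(Z,RW)\lra\Hom(LZ,W)\,,\qquad h\longmapsto h^\flat:=(eW)\circ(Lh)
\end{equation}
is an equivalence for all 1-morphisms $Z,W$, and the unit is the 2-morphism with transpose~$1_L$.
In~$\T$, every 1-morphism~$M$ comes with $M^\#\dashv M$, with unit $\coev_M$ and counit $\ev_M=(\coev_{M^\#})^\vee$.
Since $M^{\#\#}=M$, we also have $M\dashv M^\#$.

\begin{lemma}\label{lem:flip}
If the unit~$\eta$ and the counit~$e$ of $L\dashv R$ have right adjoints $\eta^\vee$ and $e^\vee$, then $R\dashv L$ with unit $e^\vee$ and counit $\eta^\vee$.
\end{lemma}

\begin{proof}
Take right adjoints in $(eL)\circ(L\eta)\cong 1_L$ and $(Re)\circ(\eta R)\cong 1_R$.
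\end{proof}

\subsection{Morita categories}

From now on $\T$ is as in Theorem~\ref{thm:main}.
The \textsl{Morita 3-category} $\ET$ has the following cells, subject to the usual pentagon and unit axioms.
\begin{itemize}
\item
An object~$\A$ is an algebra $A\colon a\lra a$, with multiplication~$\mu$, unit~$u$, associator~$\alpha$, and unitors.
\item
A 1-morphism $\M\colon\A\lra\B$ is a bimodule $M\colon a\lra b$, with actions $\ra\colon MA\lra M$ and $\la\colon BM\lra M$, left, middle and right associators, and unitors.
\item
A 2-morphism is a bimodule map $F\colon M\lra N$, with a structure square $\varphi_F\colon\ra_N\circ(FA)\lra F\circ\ra_M$ and a similar one for the left actions.
\item
A 3-morphism is an \textsl{intertwiner}, i.\,e.\ a 3-morphism of~$\T$ that commutes with the structure squares.
\end{itemize}
The composite $\M\N$ is the relative product, which receives the universal balanced bimodule map $\Pi\colon MN\lra\M\N$.
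All bracketings of an iterated product have the same universal property, and this supplies the coherence data of $\ET$, which we suppress.
This standard construction is presupposed by the definition of $\Torb$; see \cite[Sect.\,3]{CM}, or \cite{JFS,De2} for the case of one object.
We identify objects of~$\T$ with trivial algebras, so that one-sided modules are 1-morphisms of $\ET$.

We use two elementary facts on a (bi)module map~$F$, known as doctrinal adjunction \cite{Ke}.
The first holds because mates respect pasting, the second by a Zorro move.
\begin{itemize}
\item[(D1)]
If the mates $\varphi_F^{\mathrm r}$ are invertible, they make $F^\vee$ a right adjoint of~$F$ in $\ET$.
If the mates $\varphi_F^{\mathrm l}$ are invertible, their inverses make $F^\vee$ a left adjoint.
\item[(D2)]
Given any structure square~$\chi$ on $F^\vee$, the map $\tev_F$ is an intertwiner iff $\chi=\varphi_F^{\mathrm r}$, and $\ev_F$ is an intertwiner iff $\chi^{-1}=\varphi_F^{\mathrm l}$.
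\end{itemize}
We call~$F$ \textsl{rotatable} if its structure squares are.
By (D1) and (D2), this means that $F^\vee$ has a module structure for which all four adjunction maps are intertwiners.
Hence rotatable maps are closed under composition and isomorphism.
The same statements hold for pseudonatural transformations, with naturality squares in place of structure squares and modifications in place of intertwiners.

\section{Orbifold completion}

In this section we recall the definition of $\Torb$ (Section~\ref{sec:def}), treat 2-morphisms and derive our criterion (Section~\ref{sec:two}), and then construct adjoints of 1-morphisms and prove Theorem~\ref{thm:main} (Section~\ref{sec:one}).

\subsection{3-category of orbifold data}\label{sec:def}

For a bimodule $\M\colon\A\lra\B$, reversing the algebra sheets gives
\[
\ra':=(\ra A^\#)\circ(M\,\coev_A)\colon M\lra MA^\#,
\qquad
\la':=(B^\#\la)\circ(\coev_{B^\#}M)\colon M\lra B^\#M .
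\]
The four bubble conditions of \cite[Def.\,4.4]{CM} are
\begin{align}
\dr(\ra)&=1=\dr(\la)\,, \tag{B}\label{B}\\
\dl(\ra')&=1=\dl(\la')\,. \tag{B$'$}\label{Bp}
\end{align}
In our terminology, \cite[Def.\,4.1\,\&\,4.4]{CM} read as follows.
The conditions (O1)--(O3) and (T1)--(T5) found there already hold in $\ET$.

\begin{definition}\label{def:orb}
\leavevmode
\begin{itemize}
\item[(i)]
An algebra is an \textsl{orbifold datum} if~$\alpha$ is rotatable (conditions (O4)--(O7)) and the regular bimodule satisfies \eqref{B} and \eqref{Bp} (condition (O8)).
\item[(ii)]
A bimodule between orbifold data is an \textsl{orbifold bimodule} if its three associators are rotatable and it satisfies \eqref{B} and \eqref{Bp}.
\item[(iii)]
A map between orbifold bimodules is an \textsl{orbifold map} if it is rotatable (conditions (T6) and (T7)).
\end{itemize}
\end{definition}

\begin{convention}\label{conv}
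\leavevmode
\begin{itemize}
\item[(a)]
The \textsl{bent actions} $\lambda\colon AM^\#\lra M^\#$ and $\rho\colon M^\#B\lra M^\#$ of~$\M$ are determined up to isomorphism by
\begin{equation}\label{eq:bent}
\ev_{M^\#}\circ(M\lambda)\cong\ev_{M^\#}\circ(\ra M^\#)\,,
\qquad
\ev_M\circ(\rho M)\cong\ev_M\circ(M^\#\la)\,.
\end{equation}
They are $\ra'$ and $\la'$ turned through $180^\circ$ about the vertical axis, so that
\begin{equation}
\dr(\lambda)=1=\dr(\rho) \tag{B$^\#$}\label{Bs}
\end{equation}
is \eqref{Bp} seen from behind.
If isotopic diagrams in~$\T$ have equal values (cf.\ the spatial condition of \cite{BMS}), then \eqref{Bp} and \eqref{Bs} are the same condition.
Otherwise we require both of an orbifold bimodule.
\item[(b)]
The \textsl{orbifold completion} $\Torb\subset\ET$ has orbifold data as objects, finite composites of orbifold bimodules and identities as 1-morphisms, and all 2- and 3-morphisms between them.
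We will see that every map between orbifold bimodules is an orbifold map.
So $\Torb$ consists of precisely the cells in Definition~\ref{def:orb} whenever these form a sub-3-category.
\end{itemize}
\end{convention}

\subsection{Adjoints for 2-morphisms}\label{sec:two}

\begin{lemma}\label{lem:2adj}
Let $\A,\B$ be orbifold data, and let $F\colon\M\lra\N$ be any 2-morphism between 1-morphisms $\A\lra\B$ in $\ET$.
Then the mates of its structure squares are invertible.
Hence~$F$ has a left and a right adjoint in $\ET$.
\end{lemma}

\begin{proof}
The structure squares of the bimodule map $\mu\colon AA\lra A$ are $\alpha^{\pm1}$, so by (D1) it has both adjoints in $\ET$.
Whiskering is functorial, hence the pseudonatural transformation $\M\longmapsto\M\mu$ between 2-functors $\ET(\A,\B)\lra\T(a,b)$ has both adjoints too.
Up to unitors this transformation is the action $\ra\colon MA\lra M$, with naturality squares $\varphi_F$.

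By (D2) for pseudonatural transformations, the mates of $\varphi_F$ obtained by bending $\ra_M$ and $\ra_N$ are the naturality squares of these adjoints or their inverses.
So they are invertible, and so are their duals $\varphi_F^{\mathrm l},\varphi_F^{\mathrm r}$.
The left action is treated in the same way, and (D1) applies.
\end{proof}

We call a one-sided module \textsl{normalised} if its action is.
Free modules over an orbifold datum are normalised.

\begin{lemma}\label{lem:key}
Every map between normalised right modules over an orbifold datum is rotatable, and likewise for left modules.
\end{lemma}

\begin{proof}
\textsl{Step 1: maps between free modules.}
A module map $F\colon ZA\lra Z'A$ is isomorphic to $(Z'\mu)\circ(hA)$, where $h=F\circ(Zu)$.
Here $Z'\mu$ is rotatable because~$\alpha$ is.
The map $hA$ is rotatable because its adjunction maps are the images of those of~$h$ under the free module 2-functor.
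So~$F$ is rotatable.

\textsl{Step 2: the action.}
Let~$M$ be normalised, and consider the module map $p:=\ra\colon MA\lra M$.
Using Lemma~\ref{lem:2adj}, equip $p^\vee$ with the structure square $\varphi_p^{\mathrm r}$.
Then $P:=p^\vee\circ p$ is an endomorphism of the free module $MA$, and its associative multiplication $m:=p^\vee\circ\tev_p\circ p$ is an intertwiner.
By Step~1, $P^\vee$ has a module structure for which $\coev_P$ and $\tev_P$ are intertwiners.
Hence the partial trace
\[
t:=\tev_P\cdot(m\circ P^\vee)\cdot(P\circ\coev_P)\colon P\lra 1_{MA}
\]
is an intertwiner.
We compute it in~$\T$, where $P^\vee=P$.
With $\Delta:=p^\vee\circ\coev_p\circ p$ we have $\tev_P=\ev_p\cdot m$ and $\coev_P=\Delta\cdot\tcoev_p$.
Moreover $m\cdot\Delta=1$, because~$p$ is normalised.
Associativity of~$m$ and a Zorro move give
\[
t=\ev_p\cdot m\cdot\big(P\circ(m\cdot\Delta\cdot\tcoev_p)\big)=\ev_p\cdot m\cdot(P\circ\tcoev_p)=\ev_p\,.
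\]
So $\ev_p$ is an intertwiner, and~$p$ is rotatable by (D2).

\textsl{Step 3: arbitrary maps.}
Let $F\colon M\lra N$ be a map of normalised modules.
The module map $F\circ\ra_M\cong\ra_N\circ(FA)$ is rotatable by Steps~1 and~2.
Thus the two structure squares which $\ra_M^\vee\circ F^\vee$ carries as a right and as a left adjoint agree.
Each is pasted from the corresponding squares of $\ra_M^\vee$ and $F^\vee$, and those of $\ra_M^\vee$ agree by Step~2.
Cancelling them leaves $\ra_M^\vee\circ\varphi_F^{\mathrm r}=\ra_M^\vee\circ(\varphi_F^{\mathrm l})^{-1}$.
Since $(Mu)^\vee\circ\ra_M^\vee\cong 1_M$, it follows that $\varphi_F^{\mathrm r}=(\varphi_F^{\mathrm l})^{-1}$.
\end{proof}

\begin{proposition}\label{prop:criterion}
If a bimodule between orbifold data satisfies \eqref{B}, then its three associators are rotatable and it satisfies \eqref{Bp}.
Every map between two such bimodules is rotatable.
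\end{proposition}

\begin{proof}
The last claim is Lemma~\ref{lem:key} for the two actions.
The right and middle associators are the structure squares of the maps $\ra\colon MA\lra M$ and $\la\colon BM\lra M$ of normalised right modules, so they are rotatable.
The left associator is treated symmetrically.

For \eqref{Bp}, let~$M$ vary over normalised right modules.
The pseudonatural transformation~$\ra$ is rotatable by Lemma~\ref{lem:key}, and so is $M\longmapsto M\,\coev_A$, whose naturality squares are tensorators.
Hence the adjunction maps of $\ra'$ are modifications, and so is $d_M:=\dl(\ra')$.
For the module map $\ra\colon MA\lra M$ this says that $d_M\circ\ra=\ra\circ d_{MA}$.
But $d_{MA}=Md_A=1$ by (O8), and precomposing with $Mu$ gives $d_M=1$.
The argument for $\la'$ is symmetric.
\end{proof}

\begin{remark}
The last argument applies to any relation built from one action and its associator in which the $M$-sheet is not folded.
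Both sides are modifications in~$M$, so the relation passes from the regular module to free modules, and from there to all normalised ones.
Hence nothing changes if one also imposes versions of (O4)--(O7) with reversed algebra sheets, together with their analogues for the left and right associators.
\end{remark}

\subsection{Adjoints for 1-morphisms}\label{sec:one}

The following lemma holds for arbitrary algebras.

\begin{lemma}\label{lem:lift}
Let $\M\colon\A\lra\B$ be a 1-morphism in $\ET$, and let $L\colon a\lra\B$ be its underlying left module.
Suppose that $L\dashv R$ in $\ET$, with counit~$e$.
Then~$R$ has a left $A$-action~$\lambda$ with $e\circ(L\lambda)\cong e\circ(\ra R)$, and the resulting bimodule $\R\colon\B\lra\A$ is right adjoint to~$\M$.
If~$\eta$ is the unit of $\M\dashv\R$, then $\eta\circ u$ is isomorphic to the unit of $L\dashv R$.
\end{lemma}

\begin{proof}
We view~$\M$ as a right $A$-module in $\ET(a,\B)$, and 1-morphisms $\mathcal X\lra\A$ as left $A$-modules in $\ET(\mathcal X,a)$.
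Using~\eqref{eq:transpose}, choose $\lambda\colon AR\lra R$ together with an isomorphism $\lambda^\flat\cong e\circ(\ra R)$.
With the tensorator, this gives
\begin{equation}\label{eq:rules}
(h\circ k)^\flat=h^\flat\circ(Lk)\,,
\qquad
\big((\lambda W)\circ(Ah)\big)^\flat\cong h^\flat\circ(\ra Z)\,,
\end{equation}
naturally in $h\colon Z\lra RW$ and $k\colon Z'\lra Z$.
Hence the transposes of
\[
\lambda\circ(A\lambda)\,,\quad\lambda\circ(\mu R)\,,\quad\lambda\circ(uR)
\qquad\text{arise from}\qquad
\ra\circ(\ra A)\,,\quad\ra\circ(L\mu)\,,\quad\ra\circ(Lu)
\]
by whiskering with~$R$ and composing with~$e$.
As transposition is fully faithful, the associator and unitor of~$\ra$ determine an associator and a unitor for~$\lambda$.
Their pentagon and triangle transpose edge by edge into those of~$\ra$, so they commute.
(Written with elements, \eqref{eq:rules} says $e(m,xr)\cong e(mx,r)$, and the five bracketings of $xyzr$ become the five bracketings of $mxyz$.)
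This defines~$\R$.

Now let $\N=(N,\la)\colon\mathcal X\lra\A$ and $W\colon\mathcal X\lra\B$, and let $h\colon N\lra RW$ be a 2-morphism.
By~\eqref{eq:rules}, transposition is a bijection between isomorphisms
\[
(\lambda W)\circ(Ah)\cong h\circ\la
\qquad\text{and isomorphisms}\qquad
h^\flat\circ(\ra N)\cong h^\flat\circ(L\la)\,.
\]
By our choice of associator and unitor, the axioms for a module map transpose into those for a balancing, and intertwiners transpose into balanced 3-morphisms.
With the universal property of~$\Pi$ we obtain equivalences
\[
\Hom(\N,\R W)\;\simeq\;\operatorname{Bal}(LN,W)\;\simeq\;\Hom(\M\N,W)\,.
\]
Let $\varepsilon\colon\M\R\lra 1_\B$ correspond to $1_\R$, so that $\varepsilon\circ\Pi\cong e$.
By naturality of~$\Pi$ the above composite is $h\longmapsto(\varepsilon W)\circ(\M h)$, hence $\M\dashv\R$.
The unit~$\eta$ corresponds to $1_\M$, i.\,e.\ to the balanced map $\ra\colon LA\lra L$.
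Therefore $(\eta\circ u)^\flat\cong\ra\circ(Lu)\cong 1_L$.
\end{proof}

Reversing the order of composition of 1-morphisms gives the mirror statement.
If the underlying right module $M_A\colon\A\lra b$ of~$\M$ has a left adjoint~$K$ with counit~$e'$, then~$K$ has a right $B$-action~$\rho$ with $e'\circ(\rho M_A)\cong e'\circ(K\la)$, which makes it a left adjoint of~$\M$.

\begin{proposition}\label{prop:1adj}
Every 1-morphism $\M\colon\A\lra\B$ in $\ET$ between orbifold data has a left and right adjoint $\M^\#$.
Its underlying 1-morphism is $M^\#$, and its actions are the bent actions~\eqref{eq:bent}.
\end{proposition}

\begin{proof}
Trivial algebras are orbifold data, so by Lemma~\ref{lem:2adj} we may apply Lemma~\ref{lem:flip} to all adjunctions below.
\begin{enumerate}
\item
Apply Lemma~\ref{lem:lift} to $M_A\colon\A\lra b$ and $M\dashv M^\#$.
This gives $M_A\dashv K:=(M^\#,\lambda)$ with~$\lambda$ as in~\eqref{eq:bent}, and the unit satisfies $\eta\circ u\cong\coev_{M^\#}$.
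\item
By Lemma~\ref{lem:flip} we have $K\dashv M_A$ with counit $\eta^\vee$.
In~$\T$ it satisfies $u^\vee\circ\eta^\vee\cong(\coev_{M^\#})^\vee=\ev_M$.
\item
The mirror of Lemma~\ref{lem:lift} gives $\M^\#:=(K,\rho)\dashv\M$ with $\eta^\vee\circ(\rho M)\cong\eta^\vee\circ(M^\#\la)$.
Composing with $u^\vee$ shows that~$\rho$ is as in~\eqref{eq:bent}.
\item
By Lemma~\ref{lem:flip} we also have $\M\dashv\M^\#$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The 1-morphisms of $\Torb$ include the identities and are closed under composition, and $\Torb$ contains all higher cells between them.
So it inherits the structure of a 3-category from $\ET$.
Its 2-morphisms have both adjoints by Lemma~\ref{lem:2adj}.
Between orbifold bimodules the two adjoints coincide and are orbifold maps, by Proposition~\ref{prop:criterion}.

Let~$\M$ be an orbifold bimodule, and let $\M^\#$ be its two-sided adjoint from Proposition~\ref{prop:1adj}.
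Read from right to left, the relations~\eqref{eq:bent} say that the bent actions of $\M^\#$ are the actions of~$\M$.
Hence \eqref{B} for $\M^\#$ is \eqref{Bs} for~$\M$, and \eqref{Bs} for $\M^\#$ is \eqref{B} for~$\M$.
By Proposition~\ref{prop:criterion}, $\M^\#$ is an orbifold bimodule.
Finally, identities are self-adjoint and adjunctions compose, so every 1-morphism of $\Torb$ has both adjoints in $\Torb$.
\end{proof}

\section{Composition of orbifold bimodules}\label{sec:comp}

In this section, which is not used in the proof above, we show when Convention~\ref{conv}\,(b) adds no new 1-morphisms, and why some convention is needed.

\begin{proposition}\label{prop:comp}
Let $\N\colon\A\lra\B$ and $\M\colon\B\lra\mathcal C$ be bimodules between orbifold data which satisfy \eqref{B}, and let $\Pi\colon MN\lra Q$ be their relative product.
\begin{itemize}
\item[(i)]
If~$\Pi$ is normalised, then~$Q$ satisfies \eqref{B}.
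\item[(ii)]
In general $\dr(\Pi)$ is invertible.
Hence~$\Pi$ can be chosen normalised if every automorphism of $1_Q$ is the left quantum dimension of an equivalence out of~$Q$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Apply~\eqref{eq:dim} to both sides of $\ra_Q\circ(\Pi A)\cong\Pi\circ(M\ra_N)$ to get $\dr(\ra_Q)=\dr(\Pi)=1$.
The left action is treated in the same way.

(ii) Let~$\Phi$ be the 2-functor which sends a left $B$-module to its relative product with~$M$, chosen such that $\Phi(BZ)=MZ$.
Then $\Phi(Bh)\cong Mh$, $\Phi(\mu Z)\cong\ra_MZ$ and $\Phi(\la_N)\cong\Pi$, and~$\Phi$ sends the associator $\la_N\circ(B\la_N)\cong\la_N\circ(\mu N)$ to the balancing of~$\Pi$.

For a rotatable module map~$F$, both $\Phi(F^\vee)$ and $\Phi(F)^\vee$ are two-sided adjoints of $\Phi(F)$.
They are thus isomorphic in two ways, and the ratio is dual to an automorphism $\delta(F)$ of $\Phi(F)$ which is compatible with composition and isomorphisms.
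We have $\delta(Bh)=1$, since whiskering is pivotal.
Also $\delta(\mu)=1$, as in the proof of \eqref{Bp}: it is a modification in the normalised module~$M$, and it is trivial for free~$M$.
Applying~$\delta$ to the associator now shows that $\delta(\la_N)$ is a balanced automorphism of~$\Pi$.
So it equals $\psi\circ\Pi$ for an automorphism~$\psi$ of $1_Q$, and $\dr(\Pi)=\psi^{\pm1}\cdot\Phi(\dr(\la_N))=\psi^{\pm1}$, with the sign fixed by the order of the ratio.
Finally, if $E\colon Q\lra Q'$ is an equivalence with $\dl(E)=\dr(\Pi)$, then $E\circ\Pi$ is normalised.
\end{proof}

Suppose that the graphical calculus of~$\T$ is isotopy invariant and that relative products are normalised.
Then by Propositions~\ref{prop:criterion} and~\ref{prop:comp}, the 1-morphisms of $\Torb$ are exactly the bimodules satisfying \eqref{B}, and Theorem~\ref{thm:main} holds for the cells of \cite[Def.\,4.4]{CM} with nothing added or removed.
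For Calabi--Yau categories the normalisation is achieved by rescaling the trace of~$Q$.
If this freedom is taken away, closure under composition can fail:

\begin{example}\label{ex}
A semisimple Calabi--Yau category has finitely many simple objects~$i$, with non-zero traces~$t_i$.
For a functor~$F$, the dimension $\dr(F)$ acts on a simple object~$j$ as $\sum_i n_{ij}t_i/t_j$, where $n_{ij}$ is the multiplicity of~$j$ in $F(i)$.
The category~$A$ of $\mathbb Z_2$-graded vector spaces with $t_i=\frac12$ is an orbifold datum, and an $A$-module is normalised iff its traces are constant on $\mathbb Z_2$-orbits.

Consider the left module $Q=A\oplus\mathrm{Vect}$ of rank~3.
With constant traces, the $A$-$A$-bimodule $M=Q\boxtimes A$ and the left module $N=\mathrm{Vect}$ satisfy \eqref{B}, and their relative product is~$Q$.
Now take the full monoidal sub-2-category generated by the following categories and their duals: $A$, $M$, the zero category, and for each odd prime~$p$ one category of rank~$p$ with pairwise different traces.
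Every rank occurs, so its delooping is equivalent as a 3-category to the one studied in \cite[Sect.\,5.1]{CM}, and it has the same 2-colimits.
But all its categories of rank~3 have pairwise different traces, so no representative of~$Q$ satisfies \eqref{B}.
(Like the example in \cite{CM}, this 3-category is not strict, and we do not claim that it has all finite sifted 2-colimits.)
\end{example}

\end{document}
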